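\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Chaotic sequences of wavy stripes and squares in the untruncated
zero Prandtl number equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Chaotic competition between squares and two perpendicular sets of wavy
stripes is proved for the full equations of zero Prandtl number convection,
without truncation or computer assistance. It occurs in large square cells
with stress-free plates, arbitrarily close to onset. The set of stripes that
emerges first from the squares may be prescribed in every cycle, provided that
no set is chosen four times in a row. The topological entropy is therefore
positive. At the same parameters every Leray--Hopf solution with the symmetry
of these patterns is bounded, whatever its initial energy.
\end{abstract}
\pacs{47.20.Bp, 47.20.Ky, 47.52.+j}
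\maketitle

Convection in liquid metals and stellar interiors takes place at very small
Prandtl number $P$, and the limit $P=0$~\cite{spiegel} is its simplest
description. Only the self-advection of the velocity survives as a
nonlinearity. Between stress-free plates it has no effect on straight rolls,
which may grow exponentially for ever. The simulations of Thual~\cite{thual}
nevertheless gave bounded three-dimensional flows, including squares.
Knobloch~\cite{knobloch} discussed them with amplitude equations, and Kumar,
Fauve and Thual~\cite{kft} traced the saturation to a wavy instability. Pal and
Kumar~\cite{pk} coupled two perpendicular sets of wavy rolls in a fifteen-mode
model. Integrating it, they found an irregular succession of stripes in one
direction, squares, and stripes in the other direction. Later simulations and
models~\cite{pal09,paul11,pal13} identified the squares as saddles near onset,
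and found homoclinic gluing and several chaotic attractors. Irregular switching
of roll direction was also seen in a model of magnetoconvection~\cite{ar}. The
evidence for chaos in all these works is numerical. Cadiot~\cite{cadiot} has
recently given a computer-assisted proof of chaos for a different problem,
Navier--Stokes flow with an imposed force. We know of no proof that the chaotic
sequence of Ref.~\cite{pk} occurs in the equations of zero $P$ convection
themselves.

Such a proof is given here. We choose a square cell in which straight rolls and
their longest wavy modulation become critical together. Vertical vorticity then
makes each set of rolls a predator--prey oscillator, and the two sets compete
through second harmonics. In a large cell the oscillations become short bursts,
and their return map can be computed. This gives solutions with a prescribed
sequence of patterns. They appear just above an explicit threshold, at which one
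set of wavy stripes becomes unstable to the other. We also prove that the flow
saturates for initial data of any size in the symmetry class of Ref.~\cite{pk}.

The fluid fills the layer $0<z<1$, and all fields have period $L=2\pi/q$ in $x$
and $y$. In viscous units the Boussinesq equations are
\begin{equation}\label{bous}
\begin{gathered}
\partial_t{\bf v}+{\bf v}\cdot\nabla{\bf v}
=-\nabla\Pi+\nabla^2{\bf v}+R\theta\,{\bf e}_3,\qquad\nabla\cdot{\bf v}=0,\\
P(\partial_t\theta+{\bf v}\cdot\nabla\theta)=\nabla^2\theta+v_3,
\end{gathered}
\end{equation}
with $\theta=v_3=\partial_zv_1=\partial_zv_2=0$ at $z=0,1$. We take $P=0$ unless
stated otherwise. Eliminating $\theta$ and $\Pi$ gives
$\partial_t{\bf v}={\cal L}{\bf v}-B({\bf v},{\bf v})$, where
$B({\bf u},{\bf v})$ is the solenoidal part of ${\bf u}\cdot\nabla{\bf v}$. The
operator ${\cal L}$ is self-adjoint for the scalar product
$\langle\cdot,\cdot\rangle$ given by the cell average. At horizontal wavenumber
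$k$ and vertical wavenumber $n\pi$, its eigenvalue is $-(k^2+n^2\pi^2)$ on
fields with $v_3=0$, and
\[
s_n(k)=\frac{Rk^2}{(k^2+n^2\pi^2)^2}-(k^2+n^2\pi^2)
\]
on poloidal fields. We work in the invariant class ${\cal C}$ of flows that are
symmetric under
\[
(x,y,z)\mapsto(-x,-y,z),\qquad (x,y,z)\mapsto(L/2-x,\;y+L/2,\;1-z).
\]
These are symmetries of all fifteen modes of Ref.~\cite{pk}. They exclude a
uniform flow.

Let $N$ be a large odd integer, and put $k_0=Nq$ and $k_1=\sqrt{N^2+1}\,q$. The
neutral curve $R=(k^2+\pi^2)^3/k^2$ decreases to $R_c=27\pi^4/4$ at
$k_c=\pi/\sqrt2$ and then increases. So there is one point $(L_N,R_N)$ at which
$s_1(k_0)=s_1(k_1)=0$. There $k_0<k_c<k_1$, which gives $L_N\sim2\sqrt2\,N$ and
$R_N=R_c+O(N^{-4})$. No wavenumber of the cell lies between $k_0$ and $k_1$, so
all other eigenvalues are negative. The two growth rates increase with $R$ and
respond oppositely to $L$. They are thus local coordinates in the $(L,R)$ plane,
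and we set
\[
s_1(k_0)=-\mu,\qquad s_1(k_1)=\rho\mu,\qquad \mu,\rho>0 .
\]
The critical modes in ${\cal C}$ have $v_3=\cos lqx\cos mqy\sin\pi z$ with
$l^2+m^2=N^2$, or $v_3=\sin lqx\sin mqy\sin\pi z$ with $l^2+m^2=N^2+1$. The
critical part ${\bf v}_c$ of the velocity therefore has vertical component
\begin{equation}\label{modes}
\big[W_1\cos k_0x+V_1\sin k_0x\sin qy
+W_2\cos k_0y+V_2\sin qx\sin k_0y+\cdots\big]\sin\pi z .
\end{equation}
We call these four modes {\it principal}. The dots denote {\it extra} modes,
which are present when $N^2$ or $N^2+1$ is a sum of two squares in further ways.

By {\it wavy stripes of set $i$} we mean the field (\ref{modes}) with $W_i=V_i$
and no other mode. For $i=1$ its planform is proportional to
$(1+\sin^2qy)^{1/2}\cos(k_0x-\arctan\sin qy)$. By {\it squares} we mean
$V_1=V_2$ and no other mode. With the origin moved to $(L/4,L/4)$ this planform
is proportional to $\cos k_0x\cos qy+\cos qx\cos k_0y$, a slowly modulated
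square pattern with fourfold symmetry. Set $i$ is {\it active} when
$W_i^2\ge2\mu$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\rho_0=30/443$. There is
$\rho_1>\rho_0$ with the following property. Fix $\delta>0$ and a closed
interval $I\subset(\rho_0,\rho_1)$. Take any sufficiently large odd $N$, then
any $\rho\in I$ outside a finite set, and then any sufficiently small $\mu$. Let
$(i_n)_{n\in\mathbb Z}$ be a sequence in $\{1,2\}$ with no four consecutive
terms equal. Then Eqs.~(\ref{bous}) have a smooth solution in ${\cal C}$,
defined for all time, which runs through cycles with durations of order $1/\mu$
such that:

(a) in cycle $n$ it shows squares, then wavy stripes of set $i_n$, and then wavy
stripes of the other set, each with relative $L^2$ error less than $\delta$;

(b) both sets become active in cycle $n$, and all active times of set $i_n$
precede those of the other set.

\noindent Periodic sequences are realized by periodic solutions. The closure of
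all these orbits is a compact invariant set with positive topological entropy.
The same holds for $0<P<P_*(N,\rho)$, with $\mu$ small depending also on $P$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $P=0$. For each large odd $N$ and
each $\rho>0$ there is $C$ such that, for all small $\mu$, every Leray--Hopf
solution in ${\cal C}$ satisfies}
\[
\|{\bf v}(t)\|^2\le4e^{-\mu t/2}\|{\bf v}(0)\|^2+C\mu .
\]
As usual, a Leray--Hopf solution is a weak solution obeying the energy
inequality from time zero and from almost every later time.

\medskip
We first derive the dynamical system for the critical amplitudes. The analogous
mode interaction with $N=1$ was studied at finite $P$ by Podvigina and
Ashwin~\cite{pa}. Rescaling the horizontal coordinates and velocities by $L$
gives a semilinear parabolic equation on a fixed space, smooth in $(L,R)$. At
$(L_N,R_N)$ its linear part is self-adjoint, with a finite-dimensional kernel
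and the rest of the spectrum below a negative constant. The centre manifold
theorem with parameters~\cite{hi} then gives a locally invariant $C^5$ graph
over the kernel. Every small solution of the equation on this graph is an exact
solution of Eqs.~(\ref{bous}).

The field $B({\bf v}_c,{\bf v}_c)$ contains only $n=0$ and $n=2$, so it has no
critical component. For ${\bf v}_c=O(\mu^{1/2})$ the amplitude $a$ of a critical
mode $\boldsymbol\phi$ thus obeys
\begin{equation}\label{cm}
\dot a=s_1a-\frac{\langle\boldsymbol\phi,
B({\bf v}_c,{\bf h})+B({\bf h},{\bf v}_c)\rangle}{\|\boldsymbol\phi\|^2}
+O(\mu^2),\qquad {\bf h}={\cal L}^{-1}B({\bf v}_c,{\bf v}_c),
\end{equation}
with the cubic term evaluated at $(L_N,R_N)$. Since $B$ conserves energy, the
cubic terms contribute
\begin{equation}\label{energy}
\langle B({\bf v}_c,{\bf v}_c),{\cal L}^{-1}B({\bf v}_c,{\bf v}_c)\rangle\le0
\end{equation}
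to the rate of change of $\frac12\|{\bf v}_c\|^2$.

A cubic term needs four critical wavevectors with zero sum. In units of $q$ the
principal vectors are $(\pm N,j)$ and $(j,\pm N)$ with $|j|\le1$. For large $N$,
a critical vector at bounded distance from $(\pm N,0)$ or $(0,\pm N)$ is
principal, because $(N+i)^2+j^2-N^2\in\{0,1\}$ forces $i=0$. This gives three
selection rules.

(i) If all four vectors are principal, the multiples of $N$ and the remainders
$j$ cancel separately. Each principal mode then occurs an even number of times.
If both sets occur, the vectors form two opposite pairs.

(ii) If three vectors are principal, the fourth is at bounded distance from
$N\mathbb Z^2$. It is therefore principal too.

(iii) If exactly two vectors $K,K'$ are extra, then $K+K'=0$. Otherwise, up to
symmetry, $K+K'$ is $(0,j)$ with $j=1,2$, or $(2N,j)$, or $(N,N)+O(1)$. In the
first case $|K|^2-|K'|^2=j(2K_y-j)$ shows that $K_y$ is bounded. In the second
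$K_x=N$. In the third $|K-K'|^2=2N^2+O(N)$ and $(K-K')\cdot(K+K')=O(1)$, so
$K-K'=\pm(N,-N)+O(1)$. In each case $K$ would be principal.

To find the coefficients we return to unscaled wavevectors. A plane roll is the
real part of
${\bf u}_K=(i\pi K|K|^{-2}\cos\pi z,\;\sin\pi z)\,e^{iK\cdot{\bf x}}$. Let
$\vartheta$ be the angle between $K$ and $K'$, and put $Q=K+K'$,
$\alpha=K\cdot K'/|K|^2$ and $\alpha'=K\cdot K'/|K'|^2$. Then
\[
{\bf u}_K\cdot\nabla{\bf u}_{K'}=\Big(-\frac{i\pi^2K'}{2|K'|^2}
\big[1+\alpha-(1-\alpha)\cos2\pi z\big],\;
\frac\pi2(1-\alpha)\sin2\pi z\Big)e^{iQ\cdot{\bf x}} .
\]
Let ${\bf g}_Q=(2\pi iQ|Q|^{-2}\cos2\pi z,\;\sin2\pi z)e^{iQ\cdot{\bf x}}$ and
${\bf t}_Q=(iQ^\perp/|Q|,\;0)e^{iQ\cdot{\bf x}}$. Symmetrizing and projecting
gives zero for $Q=0$, and otherwise
\begin{equation}\label{forcing}
\begin{gathered}
B({\bf u}_K,{\bf u}_{K'})+B({\bf u}_{K'},{\bf u}_K)
=f\,{\bf g}_Q+\tau(1-\cos2\pi z)\,{\bf t}_Q,\\
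f=\frac{2\pi^3\sin^2\vartheta+\frac\pi2|Q|^2(2-\alpha-\alpha')}{|Q|^2+4\pi^2},
\qquad
|\tau|=\frac{\pi^2|K\times K'|}{2|Q|}\,\Big|\frac1{|K|^2}-\frac1{|K'|^2}\Big| .
\end{gathered}
\end{equation}
Since $K\times K'=K\times Q$, we have $\|f{\bf g}_Q\|=O(|Q|)$ and $\tau=O(q^2)$.
For $|K|=|K'|$ the forcing vanishes exactly when the rolls are parallel. On
fields with $n=2$ the operator ${\cal L}^{-1}$ is bounded uniformly in $N$. The
contribution of $f{\bf g}_Q$ to a cubic coefficient is therefore continuous in
$K,K'$, even at $Q=0$. The contribution of $\tau$ is $O(q^2/|Q|^2)$.

Suppose that $|K\pm K'|/q\to\infty$. A plane roll $K'$ of amplitude $W'$ then
lowers the growth rate of the roll $K$ by $[\beta(\vartheta)+o(1)]W'^2$. Here
the continuous function $\beta$ is the classical coupling of two rolls of
wavenumber $k_c$~\cite{slb}. By (i) and (iii), this describes the action of one
set on the other and on the extra modes. Each mode $V_i$ consists of two plane
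rolls whose squared amplitudes add up to $V_i^2/2$.

For perpendicular rolls at $k_c$ we have $f=3\pi/5$. The field
$B({\bf v}_c,{\bf v}_c)$ is $fW_1W_2$ times the poloidal mode with
$v_3=\cos k_cx\cos k_cy\sin2\pi z$. This mode has squared norm $5/8$ and
eigenvalue $-473\pi^2/100$, and a roll has squared norm $3/4$. So
(\ref{energy}) gives
\[
2\cdot\frac34\,\beta(\pi/2)=\frac{9\pi^2}{25}\cdot\frac58\cdot\frac{100}{473\pi^2},
\qquad \beta(\pi/2)=\frac{15}{473}.
\]
The same value follows on eliminating $W_{112}$ from the model of
Ref.~\cite{pk}.

Within one set the rolls are nearly parallel, and all contributions with $n=2$
tend to zero. The cubic self-damping of $W_i$ vanishes. That of $V_i$ is
strictly positive by (\ref{energy}) and (\ref{forcing}), and it tends to zero as
$N\to\infty$. What remains is the flow with $n=0$, which carries vertical
vorticity. For set 1 it is $U(y){\bf e}_1$, where $dU/dy$ is the average of
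$v_1v_2$ over $x$ and $z$. Hence
\[
U=-\frac{\pi^2}{4k_0k_1^2}\,W_1V_1\sin qy .
\]
Up to $O(q)$ it acts on ${\bf v}_c$ as $-U\partial_x$. Apply this to
(\ref{modes}) and use $\pi^2/4k_1^2\to1/2$. The limiting terms are
$+V_1^2W_1/4$ in $\dot W_1$ and $-W_1^2V_1/2$ in $\dot V_1$. This is the mean
flow coupling of Siggia and Zippelius~\cite{sz}.

We now use the time $2\mu t$, still written $t$, and the intensities
$X_i\simeq W_i^2/2\mu$ and $S_i\simeq V_i^2/4\mu$. Their normalizations are
adjusted by factors $1+o(1)$ so that the couplings within a set are exactly
$\pm1$. With $j$ denoting the set other than $i$, we obtain
\begin{equation}\label{lv}
\begin{aligned}
\frac{d}{dt}\ln X_i&=-1+S_i-b_1X_j-b_2S_j+r,\\
\frac{d}{dt}\ln S_i&=\rho-\varepsilon S_i-X_i-b_3X_j-b_4S_j+r .
\end{aligned}
\end{equation}
Here $r$ denotes remainders, which differ from one equation to another. The
coefficients depend only on $N$, and
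\[
0<\varepsilon\to0,\qquad b_1,\dots,b_4\to b=2\beta(\pi/2)=\frac{30}{473}
\qquad(N\to\infty).
\]
Note that $\rho_0=b/(1-b)$. Predator--prey pairs coupled by competition are
familiar in ecology~\cite{beninca}.

The extra modes cannot be removed by symmetry, but they can be made hyperbolic.
Write (\ref{lv}) as $d\ln Y/dt=\nu-AY+r$, with $Y=(X_1,S_1,X_2,S_2)$. The
limiting matrix $A$ has determinant 1, and $Y_*=A^{-1}\nu$ has components
\begin{equation}\label{star}
X_i=\rho-b(1+\rho)+o(1),\qquad S_i=1+b(1+\rho)+o(1).
\end{equation}
Write the extra amplitudes as $\mu^{3/4}\zeta_\ell$. For fixed $N$ and bounded
$\ln Y$ and $\zeta$, rules (ii) and (iii) give $r=O(\mu^{1/4})$ and
\[
\dot\zeta_\ell=\tfrac12(\nu_\ell-\gamma_\ell\cdot Y)\zeta_\ell+O(\mu^{1/4}),
\qquad \nu_\ell\in\{-1,\rho\}.
\]
The variables $Z_\ell=\zeta_\ell\exp(-\frac12\gamma_\ell\cdot A^{-1}\ln Y)$
therefore satisfy
\begin{equation}\label{extra}
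\dot Z_\ell=\lambda_\ell Z_\ell+r_\ell,\qquad
\lambda_\ell=\tfrac12(\nu_\ell-\gamma_\ell\cdot Y_*),\qquad r_\ell=O(\mu^{1/4}).
\end{equation}
The components of $\gamma_\ell$ multiplying $X_i$ and $S_i$ both equal
$2\beta(\vartheta)+o(1)$, where $\vartheta$ is the angle between the extra mode
and set $i$. Now $\lambda_\ell$ is an affine function of $\rho$, and by
(\ref{star}) it equals $-\frac12+o(1)$ at $\rho=-1$. So it has at most one zero.
These zeros are the finite set excluded in Theorem 1.

We cut off the remainders smoothly outside the compact region in which all
$|\ln X_i|$ and $|\ln S_i|$ are at most $1/\varepsilon$ and all $|Z_\ell|\le1$.
For small $\mu$ we then have, everywhere,
\begin{equation}\label{rem}
|r|\le\varepsilon,\qquad |r_\ell|\le|\lambda_\ell|/2 .
\end{equation}
No other estimate of the remainders will be used, and the orbits we construct
will stay in this region. The modified flow exists for all positive time, since
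the sum of the four intensities grows at most exponentially.

The same reduction applies for $P>0$. The linear operator is then self-adjoint
for the product
$\langle{\bf v},{\bf v}'\rangle+PR\langle\theta,\theta'\rangle$, with the same
kernel at $(L_N,R_N)$. The small eigenvalues are $s_1/(1+P)+O(\mu^2)$. The second
order field solves the same steady linear problem, with the additional source
$P{\bf v}_c\cdot\nabla\theta_c$. Each cubic coefficient, multiplied by $1+P$, is
therefore a polynomial in $P$, and the selection rules are unchanged. For fixed
$N$ this only adds $O(P)$ to $r$ and $r_\ell$. So (\ref{rem}) still holds when
$P$ is small.

We next follow the solutions of (\ref{lv}) through their slow and fast stages,
in the spirit of the bursting analysis of Hughes and Proctor~\cite{hp}. Put
$\rho=\rho_0(1+\eta/2)$ with $0<\eta<1$, and define
\[
\xi_i=-\varepsilon\ln X_i,\qquad \sigma_i=-\varepsilon\ln S_i,\qquad
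\Sigma=S_1+S_2,\qquad w=\ln(S_i/S_j).
\]
We call $\xi_i$ and $\sigma_i$ {\it depths}. An intensity is {\it negligible} if
its depth exceeds a positive constant. In the three lemmas, constants are
independent of $N$, and $o(1)$ refers to $N\to\infty$. The estimates are uniform
for $\rho\in I$, for remainders obeying (\ref{rem}), and for the positive
initial depths in compact subsets of $(0,\infty)$.

As long as $X_1,X_2\le\varepsilon$, Eqs.~(\ref{lv}) give
\begin{equation}\label{sw}
\frac{\dot\Sigma}{\Sigma}
=\rho-\frac{\varepsilon(S_1^2+S_2^2)+2b_4S_1S_2}{\Sigma}+O(\varepsilon),\qquad
\dot w=(b_4-\varepsilon)\Sigma\tanh\frac w2+O(\varepsilon).
\end{equation}
Since $\rho>b$, the level $\Sigma=1/4$ can then be crossed only upwards. For
$\Sigma\ge1/4$ the levels $|w|=1$ can be crossed only outwards. Both crossings
are transversal.

\medskip\noindent{\bf Lemma 1 (squares).} {\it Start with $\Sigma=1/4$. While
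$|w|\le1$, $X_1,X_2\le\varepsilon$ and $\varepsilon t$ is bounded, we have
$1/4\le\Sigma\le C$, and both $\xi_1$ and $\xi_2$ decrease by
$\eta\varepsilon t/2+o(1)$.}

{\it Proof.} For $|w|\le1$ we have $S_1S_2\ge c\Sigma^2$, so (\ref{sw}) bounds
$\Sigma$. Thus $\ln S_1$ and $\ln S_2$ stay bounded. Integrating their equations
gives $\varepsilon\int S_i\,dt=\rho\varepsilon t/b+o(1)$ for both sets. So each
$\xi_i$ changes by $\varepsilon t\,[1-(1-b)\rho/b]+o(1)$, and the bracket equals
$-\eta/2$. $\square$

\medskip\noindent{\bf Lemma 2 (burst of set $i$).} {\it Start with
$1/4\le\Sigma\le C$, $w\ge1$, $\xi_i=p>0$ and $X_j$ negligible. Put
\[
F(p)=1-e^{-p},\qquad H(p)=b\,[\,p+\rho F(p)\,].
\]
After a time $o(1/\varepsilon)$ that depends continuously on the initial point,
$X_i=O(\varepsilon^{-1/2})$, $\xi_i=o(1)$ and $\sigma_i=\rho F(p)+o(1)$. The
depths $\xi_j$ and $\sigma_j$ have both increased by $H(p)+o(1)$.}

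{\it Proof.} Consider first the times at which $X_1,X_2$ have not yet reached
$\varepsilon$. By (\ref{sw}), $\dot w\ge cS_i$. Hence
$\int S_j\,dt=\int S_ie^{-w}dt\le C$, and $X_j$ stays negligible. From
$\dot S_j\le CS_j-b_4S_iS_j$ we also get $\int S_iS_j\,dt\le C$. In terms of
$M=\varepsilon\int S_i\,dt$,
\[
\frac{d(\varepsilon S_i)}{dM}=\rho-\varepsilon S_i-b_4S_j+O(\varepsilon),
\qquad\text{so}\qquad \varepsilon S_i=\rho F(M)+O(\varepsilon).
\]
Moreover
\[
\ln S_i=[\rho+O(\varepsilon)]\,t-M+O(1),\qquad
0<\xi_i=p-M+O(\varepsilon t+\varepsilon).
\]
The first relation gives $t\le C(M+|\ln\varepsilon|)$, and the second then
bounds $M$. So $X_i$ reaches $\varepsilon$ at a time $t_a=O(|\ln\varepsilon|)$,
with $M=p+o(1)$. The crossing is transversal, because $S_i$ is of order
$1/\varepsilon$. By then $\xi_j$ and $\sigma_j$ have increased by $bp+o(1)$.

Now follow the solution for a further time $\varepsilon^{-1/2}$, which we call
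the {\it exchange}. Set $j$ stays negligible, and $S_i\le C/\varepsilon$. The
sum $\Gamma=X_i+S_i$ obeys
\begin{equation}\label{sum}
\dot\Gamma=-[1+O(\varepsilon)]X_i+[\rho-\varepsilon S_i+O(\varepsilon)]S_i
\le-\tfrac12\Gamma+CS_i .
\end{equation}
Thus $X_i\le C/\varepsilon$. The equation for $\ln X_i$ then gives
$\int S_i\,dt=O(\varepsilon^{-1/2})$, and $\xi_i=o(1)$ throughout the exchange.
By the inequality in (\ref{sum}), $\Gamma=O(\varepsilon^{-1/2})$ at its end.
Integrating the equality now gives
$\varepsilon\int X_i\,dt=\varepsilon\Gamma(t_a)+o(1)=\rho F(p)+o(1)$. Insert
these integrals in (\ref{lv}) to obtain the stated depths. $\square$

\medskip\noindent{\bf Lemma 3 (quiet stage).} {\it Start with $S_1,S_2$
negligible and $X_1,X_2=O(\varepsilon^{-1/2})$, and put
$T=\min(\sigma_1,\sigma_2)/\rho$. Then $\Sigma$ reaches $1/4$ transversally at
time $[T+o(1)]/\varepsilon$. Up to $o(1)$, each $\xi_i$ has increased by $T$ and
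each $\sigma_i$ has decreased by $\rho T$.}

{\it Proof.} While $\Sigma\le1/4$ each $X_i$ decays at a rate of at least $1/2$,
so $\int X_i\,dt=O(\varepsilon^{-1/2})$. After a time $\varepsilon^{-1/2}$ we
have $X_1,X_2\le\varepsilon$, and $S_1,S_2$ are still negligible. From then on
each $S_i$ grows at a rate of at least $\rho/2$, so $\int\Sigma\,dt=O(1)$. The
nonlinear terms and the remainders thus change the depths by $o(1)$. $\square$

\medskip
A {\it cycle} led by set $i$ starts on the section $\Sigma=1/4$. It consists of
squares, a burst of set $i$, a quiet stage, a burst of set $j$, and a second
quiet stage. Let $D=(\xi_i-\xi_j)/\eta$ at the start. By Lemma 1 this difference
is preserved, up to $o(1)$, while the squares last. Suppose that they end at
$w=1$ with $\xi_i=p_1$, and put $G=F-H/\rho$. Assume that $p_1$, $p_1-\eta D$
and $G(p_1)$ are positive. Up to $o(1)$, Lemmas 2 and 3 give the following
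depths:
\[
\begin{array}{l|cccc}
\text{end of}&\xi_i&\sigma_i&\xi_j&\sigma_j\\ \hline
\text{squares}&p_1&0&p_1-\eta D&0\\
\text{burst of }i&0&\rho F(p_1)&p_1-\eta D+H(p_1)&H(p_1)\\
\text{quiet stage}&H(p_1)/\rho&\rho G(p_1)&p_2&0\\
\text{burst of }j&\;H(p_1)/\rho+H(p_2)\;&\;\rho G(p_1)+H(p_2)\;&0&\rho F(p_2)
\end{array}
\]
Here $p_2=p_1-\eta D+(1+1/\rho)H(p_1)$. The last quiet stage returns the
solution to the section. Marking the new values by primes, we find
\[
\varepsilon w'=\rho\,[G(p_2)-G(p_1)]+o(1).
\]
The flow can return to squares only if the two sets recover at the same moment,
which requires $G(p_1)\simeq G(p_2)$.

This condition can be solved explicitly for small $\eta$. For bounded $u$,
\[
G(\eta u)=(1-b)\Big[F(\eta u)-\frac{\eta u}{1+\eta/2}\Big]
=\frac{1-b}2\,\eta^2u(1-u)+O(\eta^3),
\]
and both $F(\eta u)$ and $H(\eta u)/\rho$ equal $\eta u+O(\eta^2)$. Put
\[
p_1=\eta u_1,\qquad u_2=(2+\rho_0)u_1-D,\qquad u_*=\frac{1+D}{3+\rho_0}.
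\]
Then $p_2=\eta u_2+O(\eta^2)$ and $1-u_1-u_2=(3+\rho_0)(u_*-u_1)$. With errors
$O(\eta)+o(1)$, the return map is
\begin{equation}\label{map}
\frac{\varepsilon w'}{\eta^2}=\frac b2(3+\rho_0)(u_2-u_1)(u_*-u_1),\qquad
\frac{\xi_j'}{\eta}=u_2,\qquad
\frac{\xi_i'-\xi_j'}{\eta}=u_1+\rho_0u_2 .
\end{equation}
At $u_1=u_*$ we have $u_2=1-u_*$, and the last quantity equals
\[
\varphi(D)=\rho_0+(1-\rho_0)u_*=\frac{30}{443}+\frac{413}{1359}\,(1+D).
\]
The next cycle thus has $D\simeq\varphi(D)$ if the same set leads, and
$D\simeq-\varphi(D)$ if the other set leads. Take
\[
J_1=[-0.53,-0.2],\qquad J_2=[0.2,0.32],\qquad J_3=[0.43,0.47].
\]
Evaluating $\varphi$ at the end points gives
\[
\varphi(J_1)\subset(0.21,0.311),\qquad\varphi(J_2)\subset(0.432,0.469),\qquad
\varphi(J_3)\subset(0.502,0.515).
\]
So $\varphi$ maps $J_1$ into the interior of $J_2$ and $J_2$ into the interior
of $J_3$, while $-\varphi$ maps all three into the interior of $J_1$. On these
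intervals
\begin{equation}\label{ineq}
0.15<u_*<0.48,\qquad u_*-D>0.009 .
\end{equation}
At $u_1=u_*$ and for small $\eta$, the three positivity assumptions therefore
hold. Also $u_2-u_1>0.04$, and the returning values $u_2$ and $1+\rho_0u_2$ of
$\xi_j/\eta$ and $\xi_i/\eta$ lie in $(0.52,1.1)$.

All these conditions are strict. We fix $d\in(0,0.001)$ so that they persist for
$|u_1-u_*|\le d$. We then choose $\rho_1$, which bounds $\eta$, and finally $N$,
so that the errors in (\ref{map}) do not spoil them. Since $\varepsilon\to0$, we
may also require
\begin{equation}\label{cross}
w'>2\ \text{ at }\ u_1=u_*-d,\qquad w'<-2\ \text{ at }\ u_1=u_*+d .
\end{equation}

We can now prove Theorem 1. The argument is a form of the method of covering
relations~\cite{zg}. Given the sequence $(i_n)$, let $m_n\in\{1,2,3\}$ be the
position of $i_n$ in its run of equal terms. With $i=i_n$, define a compact
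convex box ${\cal K}_n$ in the section $\Sigma=1/4$ by
\[
|w|\le1,\qquad \xi_1/\eta,\ \xi_2/\eta\in[\tfrac12,2],\qquad D\in J_{m_n},
\qquad |Z_\ell|\le1 .
\]
For a point of ${\cal K}_n$ put $u(t)=\xi_i(0)/\eta-\varepsilon t/2$. Follow its
orbit until $|w|=1$ or $u(t)=u_*-2d$, whichever comes first. By Lemma 1 and
(\ref{ineq}), $X_1$ and $X_2$ stay negligible and $\xi_i=\eta u(t)+o(1)$. At the
stopping time define
\[
E=w\,(u-u_*+2d).
\]
This vanishes if the second event comes first. Since exits through $|w|=1$ are
transversal, $E$ is continuous on ${\cal K}_n$. On the face $w=1$ it exceeds
$3d$, because $u(0)\ge1/2$. On the face $w=-1$ it is negative.

Points of the closed set ${\cal D}_n=\{d\le E\le3d\}$ perform a cycle led by
$i_n$, with $u_1=u_*-2d+E+o(1)$. The return map $\Psi_n$ is continuous there. Its
$\xi$ components satisfy the constraints of ${\cal K}_{n+1}$, by the choice of
the intervals $J_m$.

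We extend $\Psi_n$ to all of ${\cal K}_n$. Truncate $w'$ to $[-2,2]$, and set it
equal to $2$ for $E\le d$ and to $-2$ for $E\ge3d$. This is continuous by
(\ref{cross}). The coordinate $w$ of ${\cal K}_{n+1}$ is $w'$ or $-w'$,
according to whether the leading set stays or changes. By Tietze's theorem,
extend the $\xi$ components with values in their convex target, and extend the
return time as a positive function. Define the $Z$ components by the flow for
that time.

By (\ref{extra}) and (\ref{rem}), a coordinate $Z_\ell$ with $\lambda_\ell<0$
stays in $[-1,1]$. We call $w$ and the $Z_\ell$ with $\lambda_\ell>0$ {\it
expanding}. For each expanding coordinate $y$ there is a sign $\chi$ such that
$\chi\Psi_n^y>1$ on the face $y=1$ and $\chi\Psi_n^y<-1$ on the face $y=-1$.

Define a continuous map of $\prod_n{\cal K}_n$ into itself as follows. Replace
the non-expanding coordinates of point $n+1$ by those of the image of point $n$
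under $\Psi_n$. Replace each expanding coordinate $y_n$ by
\[
y_n-\chi\,(\Psi_n^y-y_{n+1}),
\]
truncated to $[-1,1]$. The Schauder--Tychonoff theorem gives a fixed point. The
inequalities on the faces exclude $y_n=\pm1$, so $\Psi_n^y=y_{n+1}$. In
particular $|w'|\le1$, and point $n$ lies in ${\cal D}_n$. The points are
therefore successive returns of one orbit. For a periodic sequence, Brouwer's
theorem on a finite cyclic product gives a periodic orbit.

Along the orbit all depths are $O(\eta)+o(1)$. Also $|Z_\ell|\le1$, since an
expanding coordinate that left $[-1,1]$ could not return. The cut-off is thus
never met, and for small $\mu$ the orbit is an exact solution of
Eqs.~(\ref{bous}). It is smooth by parabolic regularity.

It remains to identify the patterns. By (\ref{ineq}) the first stage lasts a
time of order $1/\varepsilon$. By (\ref{sw}), once $|w|$ exceeds a fixed positive
number it reaches 1 in a bounded time. So $w=o(1)$ during most of this stage,
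while $X_1$ and $X_2$ are negligible. These are the squares. During the exchange
of set $i$ the other set is negligible and $\xi_i=o(1)$. Meanwhile $S_i/X_i$
falls from order $\varepsilon^{-2}$ to an exponentially small value, so at some
instant $V_i=W_i$. These are the wavy stripes. For fixed $N$ the extra and
noncritical modes have relative size $O(\mu^{1/4})$. This proves (a).

In its exchange $X_i$ exceeds $c\varepsilon^{-1/2}$, since $\int X_i\,dt$ is of
order $1/\varepsilon$. It is at most $\varepsilon$ outside that exchange and the
first $\varepsilon^{-1/2}$ time units of the next quiet stage. This proves (b).

For the entropy, label the regions $\{S_1,S_2>1/40\}$, $\{X_1>1\}$ and
$\{X_2>1\}$ by 0, 1 and 2. Define their cores by doubling the thresholds. Our
orbits visit the regions at disjoint times, and with repeated labels merged the
order in cycle $n$ is $0,\,i_n,\,3-i_n$. Each merged visit enters the core. If
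two orbits stay sufficiently close, each is in a region whenever the other is in
its core, so they have the same labels. Orbits whose sequences differ within $n$
cycles thus separate by a fixed distance within a time $O(n)$. The number of
allowed words of length $n$ grows like $\Lambda^n$, where $\Lambda>1.8$ solves
$\Lambda^3=\Lambda^2+\Lambda+1$. The entropy is positive, and Theorem 1 is
proved. $\square$

The threshold $\rho_0$ has a simple meaning in Eqs.~(\ref{lv}) with $r=0$.
Steady wavy stripes of one set have $S_1=1$ and $X_1=\rho-\varepsilon$. The
perpendicular mode $S_2$ grows on them at the rate $(1-b)(\rho-\rho_0)+o(1)$, so
$\rho_0$ is the limiting threshold of this secondary instability. It is also
sharp for these equations. If all four intensities stay between positive
constants, their time averages converge to $Y_*$. By (\ref{star}) this is
impossible for fixed $\rho<\rho_0$ and large $N$.

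We turn to Theorem 2 and return to the original time. We use a background field,
as in the method of Hopf, Doering and Constantin~\cite{dc}. Split
${\bf v}={\bf v}^-+{\bf v}^++{\bf v}^s$, where ${\bf v}^-$ and ${\bf v}^+$ are
the critical parts with wavenumbers $k_0$ and $k_1$. There is a smooth field
$\boldsymbol\Phi\in{\cal C}$, containing only $n=2$, such that
\begin{equation}\label{bg}
\langle B({\bf v}_c,{\bf v}_c),\boldsymbol\Phi\rangle=\|{\bf v}^+\|^2
\qquad\text{for all critical }{\bf v}_c\in{\cal C}.
\end{equation}
To see this, take a mode with $l^2+m^2=N^2+1$, so that $l,m\ge1$. Two critical
vectors with sum $(2l,0)$ are $(l',m')$ and $(2l-l',-m')$. Their squared lengths
differ by $4l(l'-l)$, which forces $l'=l$. Then either $m'=\pm m$, or both
vectors equal $(N,0)$. By (\ref{forcing}), $f\ne0$ in the first case and $f=0$
in the second. So
$\langle B({\bf v}_c,{\bf v}_c),{\rm Re}\,{\bf g}_{(2lq,0)}\rangle$ is a nonzero
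multiple of the squared amplitude of this one mode. A linear combination of
these fields satisfies (\ref{bg}), with coefficients that stay bounded as
$\mu\to0$.

Let ${\cal E}=\frac12\|{\bf v}+(1+\rho)\mu\boldsymbol\Phi\|^2$. The energy
inequality and the weak equation tested with $\boldsymbol\Phi$ give, in
integrated form,
\[
\dot{\cal E}\le\langle{\cal L}{\bf v},{\bf v}\rangle
+(1+\rho)\mu\big[\langle{\cal L}\boldsymbol\Phi,{\bf v}\rangle
-\langle B({\bf v},{\bf v}),\boldsymbol\Phi\rangle\big].
\]
The first term is at most
$-\mu\|{\bf v}^-\|^2+\rho\mu\|{\bf v}^+\|^2-c\|{\bf v}^s\|^2$, with $c>0$
independent of $\mu$. Also
$\langle{\cal L}\boldsymbol\Phi,{\bf v}\rangle=O(\|{\bf v}^s\|)$. The form
$\langle B({\bf v},{\bf v}),\boldsymbol\Phi\rangle
=-\langle{\bf v},{\bf v}\cdot\nabla\boldsymbol\Phi\rangle$ is bounded on $L^2$,
so by (\ref{bg}) it equals $\|{\bf v}^+\|^2+O(\|{\bf v}^s\|\,\|{\bf v}\|)$. For
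small $\mu$ it follows that
\[
\dot{\cal E}\le-\mu\|{\bf v}_c\|^2-c\|{\bf v}^s\|^2
+C\mu\|{\bf v}^s\|(1+\|{\bf v}\|)
\le-\frac\mu2\|{\bf v}\|^2+C\mu^2 .
\]
Finally ${\cal E}\le\|{\bf v}\|^2+C\mu^2$ and
$\|{\bf v}\|^2\le4{\cal E}+C\mu^2$. Gronwall's inequality gives Theorem 2.
$\square$

In conclusion, chaotic alternation of squares and perpendicular wavy stripes
occurs in the zero Prandtl number equations themselves, and in the Boussinesq
equations at small $P$. Vertical vorticity drains energy from the modulated
modes into straight rolls, and each such burst suppresses both sets. When the
two sets recover together they form squares again, and either set may emerge
next. In the class ${\cal C}$ this motion lies in a ball of radius
$O(\mu^{1/2})$ that every solution enters. The scope differs from that of the
simulations in three ways. Our cells are many wavelengths wide, with weakly
damped straight rolls, so the one-wavelength cell of Refs.~\cite{pk,pal09} is
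not covered. The chaotic set is not shown to attract an open set of initial
data. Lastly, the solutions of Theorem 1 also solve the problem without imposed
symmetry, but Theorem 2 needs the class ${\cal C}$, outside which a single
oblique roll grows exponentially.

\begin{thebibliography}{99}
\bibitem{spiegel} E. A. Spiegel, J. Geophys. Res. {\bf 67}, 3063 (1962).
\bibitem{thual} O. Thual, J. Fluid Mech. {\bf 240}, 229 (1992).
\bibitem{knobloch} E. Knobloch, J. Phys. II France {\bf 2}, 995 (1992).
\bibitem{kft} K. Kumar, S. Fauve, and O. Thual, J. Phys. II France {\bf 6}, 945
(1996).
\bibitem{pk} P. Pal and K. Kumar, Phys. Rev. E {\bf 65}, 047302 (2002);
arXiv:nlin/0103056.
\bibitem{pal09} P. Pal {\it et al.}, {\it Bifurcation and chaos in zero Prandtl
number convection}, arXiv:0905.4265.
\bibitem{paul11} S. Paul {\it et al.}, {\it Dynamics of zero-Prandtl number
convection near the onset}, arXiv:1008.0752.
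\bibitem{pal13} P. Pal, K. Kumar, P. Maity, and S. K. Dana, Phys. Rev. E
{\bf 87}, 023001 (2013); arXiv:1301.6541.
\bibitem{ar} P. Ashwin and A. M. Rucklidge, Physica D {\bf 122}, 134 (1998).
\bibitem{cadiot} M. Cadiot, {\it The Navier--Stokes equations are chaotic},
arXiv:2612.09214.
\bibitem{pa} O. Podvigina and P. Ashwin, Physica D {\bf 234}, 23 (2007).
\bibitem{hi} M. Haragus and G. Iooss, {\it Local Bifurcations, Center Manifolds,
and Normal Forms in Infinite-Dimensional Dynamical Systems} (Springer, London,
2011), Chap.~2.
\bibitem{slb} A. Schl\"uter, D. Lortz, and F. Busse, J. Fluid Mech. {\bf 23},
129 (1965).
\bibitem{sz} E. D. Siggia and A. Zippelius, Phys. Rev. Lett. {\bf 47}, 835
(1981).
\bibitem{beninca} E. Beninc\`a {\it et al.}, Ecol. Lett. {\bf 12}, 1367 (2009).
\bibitem{hp} D. W. Hughes and M. R. E. Proctor, Nonlinearity {\bf 3}, 127
(1990).
\bibitem{zg} P. Zgliczy\'nski and M. Gidea, J. Differential Equations
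{\bf 202}, 32 (2004).
\bibitem{dc} E. Hopf, Math. Ann. {\bf 117}, 764 (1941); C. R. Doering and
P. Constantin, Phys. Rev. Lett. {\bf 69}, 1648 (1992).
\end{thebibliography}
\end{document}
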